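# Large-domain spectral bounds of cooperative nonlocal systems: a finite-size law for all convolution kernels and an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang computed the large-domain limit of the spectral bound of a cooperative nonlocal system. They assumed even kernels and coefficients that approach a constant upper bound uniformly on large cubes. We allow arbitrary convolution kernels and a periodic upper bound, and we give a necessary and sufficient condition for the limit to equal that of the upper bound. For periodic coefficients we also determine the spectral bound on a domain of size $l$, up to a constant factor in $l$, in every dimension and without symmetry or moment assumptions. The resulting convergence rates include $(\log l)/l$, with an exact constant determined by the longest chord of the domain parallel to the drift.

## 1. Introduction

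For $i=1,\dots,m$, let $d_i>0$ and let $K_i$ be a bounded continuous probability density on $\mathbb R^n$ with $K_i(0)>0$. These are our only standing assumptions on the kernels. Put $k_i=d_iK_i$ and $D=\operatorname{diag}(d_i)$.

Let $A(x)$ be a bounded continuous cooperative matrix, so $A_{ij}\ge0$ for $i\ne j$. For a bounded open set $\Omega$, define on $C(\overline\Omega)^m$
$$(L_{A,\Omega}\varphi)_i(x)=\int_\Omega k_i(y-x)\varphi_i(y)\,dy+(A(x)\varphi(x))_i,$$
$$\lambda(A,\Omega)=\inf\{\mu: L_{A,\Omega}\varphi\le\mu\varphi\text{ for some }\varphi\gg0\}.$$
Here $\varphi\gg0$ means that all components are positive on $\overline\Omega$. The number $\lambda(A,\Omega)$ is nondecreasing in $A$ and in $\Omega$.

Suppose $\Omega$ is connected, has null boundary, and contains a point where $A$ is irreducible. By [2, Theorem A], restated in [1, Theorem 2.1], $\lambda(A,\Omega)$ is then the spectral bound of $L_{A,\Omega}$, and
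$$\lambda(A,\Omega)=\sup\{\mu: L_{A,\Omega}\psi\ge\mu\psi\text{ for some }\psi\gg0\}.\tag{1}$$
We write $B_l=B_l(0)$ and $\lambda_\infty(A)=\lim_{l\to\infty}\lambda(A,B_l)$, and denote the spectral bound of a matrix by $s(\cdot)$.

### 1.1 Previous results

Wang and Zhang [1, Theorem 1.2(ii)] proved that $\lambda_\infty(A)=s(P+D)$ under three hypotheses:

- all $K_i$ are even;
- $A\le P$ for a constant irreducible cooperative matrix $P$;
- $\sup_{H_j}|A-P|\to0$ along cubes $H_j$ whose sides tend to infinity.

They showed by examples that none of these can simply be dropped.

For periodic, everywhere irreducible coefficients and possibly non-even kernels with $K_i(z)\le C(1+|z|)^{-n-\delta}$, Vo and Xin [3] identified the limit as a minimum of exponentially weighted periodic spectral values. Related one-dimensional limit formulas appear in [4, 5, 6], and for block Toeplitz matrices in [7].

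Convergence rates are known in more restricted settings. Asymptotics of order $l^{-2}$ were obtained for scalar equations with rapidly decaying kernels in [8] (symmetric) and [9] (periodic, non-symmetric). Aurzada and Dereich [10] proved two-sided confinement estimates for general *real-valued* Lévy processes by truncation and exponential tilting.

### 1.2 Results

Let $P(x)$ be continuous, cooperative, periodic with respect to a lattice, and irreducible at some point. Put $s_0=\max_x s(P(x))$. For nonnegative kernels $\kappa=(\kappa_i)$, set
$$(L_\kappa u)_i(x)=\int_{\mathbb R^n}\kappa_i(z)u_i(x+z)\,dz+(P(x)u(x))_i,$$
$$H(\kappa)=\inf\{\mu:L_\kappa u\le\mu u\text{ for some continuous periodic }u\gg0\},$$
with $H(\kappa)=\infty$ if $\kappa\notin L^1$. For constant $P$, this is just $H(\kappa)=s(P+\operatorname{diag}\int\kappa_i)$.

Let $w_r(z)=(1-|z|^2/r^2)_+$ and $w_\infty=1$. Define
$$k^{r,p}(z)=k(z)\,w_r(z)\,e^{p\cdot z},\qquad \Lambda_r=\inf_{p\in\mathbb R^n}H(k^{r,p}),\qquad\Lambda=\Lambda_\infty .$$
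Always $\Lambda\ge s_0$. For constant $P$ we have $\Lambda>s_0$, since $\int k_ie^{p\cdot z}dz$ has a positive lower bound independent of $p$.

**Theorem 1 (finite-size law).** Let $\Omega$ be a nonempty bounded open set. There are $c,C>0$ such that, for all large $l$,
$$\Lambda_{cl}\le\lambda(P,l\Omega)\le\Lambda_{Cl}.$$
Moreover, $\Lambda_r\uparrow\Lambda$ as $r\to\infty$.

**Theorem 2 (exact criterion).** Let $A\le P$ and $\Lambda>s_0$. Then $\lambda_\infty(A)\le\Lambda$. Equality holds if and only if there are cubes $H_j$, with sides tending to infinity, such that
$$\frac1{|H_j|}\int_{H_j}|P(x)-A(x)|\,dx\to0.\tag{2}$$
Condition (2) implies equality also when $\Lambda=s_0$.

For constant $P$ and even kernels, $\Lambda=s(P+D)$. So Theorem 2 contains [1, Theorem 1.2(ii)]. It removes evenness, allows periodic $P$, and replaces uniform convergence by the optimal condition.

The hypothesis $\Lambda>s_0$ is needed for necessity. If $\Lambda=s_0$, one can lower the diagonal of $P$ periodically, leaving it unchanged at a maximum point of $s(P(x))$, without changing the limit.

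For the rates, assume $\Lambda>s_0$. Fix a minimizer $p_*$ in the definition of $\Lambda$ (Lemma 4), and put $\kappa^*=k^{\infty,p_*}$. If $\kappa^*$ has finite first moments, it has an effective drift $b$, defined in (8). For constant $P$,
$$b=\sum_i u_i\tilde u_i\int z\,\kappa_i^*(z)\,dz,$$
where $u,\tilde u$ are right and left Perron vectors of $P+\operatorname{diag}\int\kappa_i^*$ with $u\cdot\tilde u=1$.

**Theorem 3 (rates).** Assume $\Lambda>s_0$. Let $\Omega$ be a bounded convex domain, and put $\mathcal E(l)=\Lambda-\lambda(P,l\Omega)$.

**(a)** If $P$ is constant and the $K_i$ are even, then
$$\mathcal E(l)\asymp\sum_i\int K_i(z)\min\{1,|z|^2/l^2\}\,dz.$$

**(b)** If $\kappa^*$ has finite second moments and $b=0$, then $l^2\mathcal E(l)$ converges to the first Dirichlet eigenvalue of $-\Sigma:\nabla^2$ in $\Omega$, where $\Sigma$ is the positive definite matrix (18). In every other case, $l^2\mathcal E(l)\to\infty$.

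**(c)** Let $\alpha>1$. Suppose that, for large $|z|$, all $K_i(z)\le C|z|^{-n-\alpha}$ and $K_1(z)\ge c|z|^{-n-\alpha}$. If $b\ne0$, then
$$\mathcal E(l)\sim\frac{(\alpha-1)|b|}{\ell}\,\frac{\log l}{l},$$
where $\ell$ is the length of the longest chord of $\overline\Omega$ parallel to $b$.

**(d)** Let $0<\beta<1$. Suppose that, for large $|z|$, all $K_i(z)\le Ce^{-|z|^\beta}$ and $K_1(z)\ge ce^{-|z|^\beta}$. If $b\ne0$, then $\mathcal E(l)\asymp l^{\beta-1}$.

**What is new.** Theorem 1 strengthens the limit formula of [3] to matching finite-size bounds, and removes its decay and everywhere-irreducibility assumptions. The case $n=m=1$ with constant $P$ is essentially contained in [10, Theorem 1.5], from which we take the idea of truncating and tilting. To my knowledge, no such law was known in higher dimensions, for systems, or in periodic media.

Theorem 2 appears to be new even in the setting of [1]. Its condition is analogous to the Arendt–Batty criterion for the heat equation with absorption [11].

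In Theorem 3, the scalar case of (a) is classical. Part (b) extends the principal-eigenvalue asymptotics of [8, 9] to systems, under a necessary and sufficient hypothesis. I have not found (c) or (d) in the literature, although logarithmic orders of magnitude occur in the one-dimensional small-ball examples of [10].

The main difficulty is the lower bound in Theorem 1. When $n\ge2$, a martingale with small bounded steps can be forced out of any ball by always stepping tangentially. Our tilted kernels also have no uniform ellipticity ratio. Lemma 5 overcomes this by using translation invariance.

## 2. The periodic problem

Products and quotients of $\mathbb R^m$-valued functions are componentwise, and $\|\kappa\|_1=\sum_i\|\kappa_i\|_{L^1}$. Let $Q\ni0$ be a period cell. Fix $\rho\in(0,1)$ such that every $k_i$ has a positive lower bound on $B_\rho$.

We use the following **comparison principle**: if $\psi\ge0$ is continuous and nonzero and $L_{A,\Omega}\psi\ge\mu\psi$, then $\lambda(A,\Omega)\ge\mu$. To see this, scale a supersolution $\varphi\gg0$ so that it touches $\psi$ from above, and compare the two inequalities at the contact point. The same argument gives, for periodic $u\gg0$,
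$$\min (L_\kappa u/u)\le H(\kappa)\le\max (L_\kappa u/u).\tag{3}$$
Dropping the integral term, or evaluating at a minimum point of $u_i$, gives
$$H(\kappa)\ge s_0,\qquad H(\kappa)\ge\|\kappa_i\|_{L^1}-\|P_{ii}\|_\infty.\tag{4}$$
Likewise, dropping the integral term and using test functions $e^{p\cdot x}u(x)$ give
$$s_0\le\lambda(P,B_l)\le\Lambda\qquad(l\ge\operatorname{diam}Q).\tag{5}$$

Define
$$(Sg)_i(x)=g_i(x)+\int_{B_\rho(x)}g_i+\sum_{j\ne i}P_{ij}(x)g_j(x).$$

**Lemma 1.** For every $R$ there are $N$ and $c>0$ such that $(S^Ng)_i(x)\ge c\sum_j\int_{B_R(x)}g_j$ for all $g\ge0$, $i$ and $x$.

*Proof.* Call $(i,j)$ good if, for every $R$, there are $N,c$ with $(S^Ng)_i(x)\ge c\int_{B_R(x)}g_j$ for all $g\ge0$ and $x$. The pair $(i,i)$ is good, because a high convolution power of $1_{B_\rho}$ is bounded below on $B_R$.

Suppose $(i,j)$ is good, $j'\ne j$ and $P_{jj'}\not\equiv0$. For suitable $N,N'$,
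$$(S^{N+1+N'}g)_i(x)\ge c\int_{x+Q}P_{jj'}(y)(S^{N'}g)_{j'}(y)\,dy\ge c'\int_{B_R(x)}g_{j'}.$$
The last step uses that $(j',j')$ is good, with radius $R+\operatorname{diam}Q$. By irreducibility all pairs are good. Since $S\ge I$, one $N$ serves for all of them. ∎

Call $\kappa$ **$M$-regular** if

- $\|\kappa\|_1\le M$ and all $\kappa_i\ge1/M$ on $B_\rho$;
- $L_\kappa u=H(\kappa)u$ for a continuous periodic $u$ with $1\le u_i\le M$.

For such $\kappa$ we have $L_\kappa(uf)=u\,(H(\kappa)+\mathcal G)f$, where
$$(\mathcal Gf)_i(x)=\int\kappa_i(z)\frac{u_i(x+z)}{u_i(x)}\big(f_i(x+z)-f_i(x)\big)dz+\sum_{j\ne i}P_{ij}\frac{u_j}{u_i}(f_j-f_i)(x).$$
Writing $\omega=(x,i)$, this has the form $\mathcal Gf(\omega)=\int(f(\omega')-f(\omega))\,q(\omega,d\omega')$. It generates a jump process $\omega_t=(X_t,I_t)$ with bounded rates. The constants from here through Lemma 2 depend on $\kappa$ only through $M$.

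Let $a$ exceed the total jump rate by at least $1$. Then
$$T=I+\mathcal G/a\ \text{ is a Markov operator, and }\ T\ge cS.\tag{6}$$
By Lemma 1, $T^Ng\ge c\sum_j\int_Qg_j$ for periodic $g\ge0$. This is Doeblin's condition. Hence the process modulo the lattice has a unique invariant probability $\pi$, which is at least $c$ times Lebesgue measure on each component. Also $T^jV\to\pi(V)$ geometrically for continuous periodic $V$. So the linear operator $\mathcal RV=a^{-1}\sum_{j\ge0}T^j(V-\pi(V))$ satisfies
$$\mathcal G\mathcal RV=\pi(V)-V,\qquad\|\mathcal RV\|_\infty\le C\|V\|_\infty.\tag{7}$$

If $\kappa$ has finite first moments, define
$$v(x,i)=\int z\,\kappa_i(z)\frac{u_i(x+z)}{u_i(x)}dz,\qquad b=\pi(v),\qquad\chi=\mathcal Rv,\qquad\xi(x,i)=x+\chi(x,i).\tag{8}$$
Then $\mathcal G\xi=b$. For a jump from $\omega=(x,i)$ to $\omega'=(x',i')$, we always write
$$z=x'-x,\qquad\zeta=\xi(\omega')-\xi(\omega).$$

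**Lemma 2.** Let $\kappa$ be $M$-regular, $\kappa+\delta\ge0$ and $\|\delta\|_1\le M$. Put $(\Delta f)_i(x)=\int\delta_i(z)\frac{u_i(x+z)}{u_i(x)}f_i(x+z)\,dz$. Then:

(i) $c\|\delta_+\|_1-C\|\delta_-\|_1\le H(\kappa+\delta)-H(\kappa)\le C\|\delta_+\|_1-c\|\delta_-\|_1$;

(ii) $H(\kappa+\delta)-H(\kappa)=\pi(\Delta1)+O(\|\delta\|_1^2)$ as $\|\delta\|_1\to0$.

*Proof.* By (3), the difference lies between the minimum and the maximum of $(\mathcal G+\Delta)f/f$, for any periodic $f\gg0$. For (ii), take $f=1+\mathcal R\Delta1$, so that $(\mathcal G+\Delta)f=\pi(\Delta1)+\Delta\mathcal R\Delta1$.

For (i), let $\Delta_\pm$ correspond to $\delta_\pm$ and put $V_\pm=\Delta_\pm1$. Both $\pi(V_\pm)$ and $\|V_\pm\|_\infty$ are comparable to $\|\delta_\pm\|_1$. Choose $\epsilon=\epsilon(M)\in(0,\frac12]$ so that $f_\pm=1\pm\epsilon\mathcal RV_\pm$ takes values in $[\frac12,2]$. Then
$$(\mathcal G+\Delta)f_+\ge\epsilon(\pi(V_+)-V_+)+\tfrac12V_+-2V_-\ge\epsilon\pi(V_+)-2V_-.$$
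Similarly $(\mathcal G+\Delta)f_-\le2V_+-\epsilon\pi(V_-)$. ∎

**Lemma 3.** Let $\kappa\in L^1$ have a positive lower bound on $B_\rho$, and let $H(\kappa)>s_0$. Then $\kappa$ is $M$-regular for some $M$. If kernels $\kappa^j\to\kappa$ in $L^1$ have a common positive lower bound on $B_\rho$, then one $M$ serves for all large $j$.

*Proof.* The integral part $\mathcal K$ of $L_\kappa$ is compact on continuous periodic functions, by continuity of translations in $L^1$. For $\mu>s_0$, the operator $U_\mu=(\mu-P)^{-1}\mathcal K$ is positive and compact. Its spectral radius is therefore continuous in $\mu$, and it tends to $0$ as $\mu\to\infty$.

If this radius is less than $1$, then $u=(I-U_\mu)^{-1}(\mu-P)^{-1}1\gg0$ solves $L_\kappa u=\mu u-1$, so $H(\kappa)\le\mu$. Since $H(\kappa)>s_0$, the radius must equal $1$ for some $\mu>s_0$. The Krein–Rutman theorem gives a nonzero $u\ge0$ with $L_\kappa u=\mu u$. Then $u\ge cSu$, and Lemma 1 gives $\min u\ge c\|u\|_{L^1(Q)}>0$. By (3), $\mu=H(\kappa)$.

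For the second assertion, Lemma 2 gives $H(\kappa^j)\to H(\kappa)$. So for large $j$ the eigenfunctions $u^j$ exist, and $\min u^j\ge c\|u^j\|_{L^1(Q)}$ uniformly in $j$. Approximating $\kappa$ within $\epsilon$ in $L^1$ by a bounded compactly supported kernel, we get for large $j$
$$\|u^j\|_\infty\le C\|\mathcal K^ju^j\|_\infty\le2C\epsilon\|u^j\|_\infty+C_\epsilon\|u^j\|_{L^1(Q)}.$$
Taking $\epsilon$ small bounds $\max u^j/\min u^j$. ∎

**Lemma 4.** For $2\le r\le\infty$, the infimum defining $\Lambda_r$ is attained at some $p_r$, and $\Lambda_r\uparrow\Lambda$. If $\Lambda>s_0$, there is $M$ such that $k^{r,p_r}$ is $M$-regular for all large $r$.

*Proof.* Clearly $\Lambda_r$ is nondecreasing and $\Lambda_r\le\Lambda\le H(k)<\infty$. By (4), $H(k^{r,p})\to\infty$ as $|p|\to\infty$, uniformly in $r\ge2$.

Suppose $r_j\to r\in[2,\infty]$, $p^j\to p$, and $H(k^{r_j,p^j})$ is bounded. By (4) the masses of these kernels are bounded, so $\kappa=k^{r,p}\in L^1$ by Fatou's lemma. Put $\delta^j=k^{r_j,p^j}-\kappa$. Dominated convergence gives $\|\delta^j_-\|_1\to0$. Hence
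$$\liminf_j H(k^{r_j,p^j})\ge H(\kappa).$$
Indeed, this follows from (4) if $H(\kappa)=s_0$, and from Lemmas 3 and 2(i) otherwise. In particular, the infima are attained.

Every sequence $r_j\to\infty$ has a subsequence along which $p^j=p_{r_j}$ converges to some $p$. Then $\Lambda\le H(k^{\infty,p})\le\lim\Lambda_{r_j}\le\Lambda$. If $\Lambda>s_0$, Lemma 2(i) also gives
$$0\ge\Lambda_{r_j}-\Lambda\ge c\|\delta^j_+\|_1-C\|\delta^j_-\|_1.$$
Thus $\delta^j\to0$ in $L^1$, and Lemma 3 gives a common $M$ along the tail of the subsequence. As the original sequence was arbitrary, the last assertion follows. ∎

## 3. An inequality for centred random vectors

The next lemma needs no nondegeneracy of $Z$. Its proof uses the differentiation identity for box splines [12] in place of the symmetrization $t+t^{-1}\ge2$ used in [1].

**Lemma 5.** Let $Z$ be a random vector in $\mathbb R^n$ with $\mathbb EZ=0$ and $|Z|\le R$. Let $W$ be a bounded real random variable, not necessarily independent of $Z$. Suppose $F$ is positive and continuous on $\overline B_{(2n+5)R}$ and
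$$\mathbb E\big[e^WF(y+Z)\big]\le F(y)\qquad\text{for }|y|\le2(n+2)R.$$
Then $\mathbb EW\le n\log2$.

*Proof.* Put $B=B_{(n+2)R}$ and $G(z)=\int_{2B}F(y+z)/F(y)\,dy$ for $|z|\le R$. The hypothesis gives $\mathbb E[e^WG(Z)]\le2^n|B|$. By Jensen's inequality, it suffices to prove
$$\mathbb E\log G(Z)\ge\log|B|.\tag{9}$$

Apply Carathéodory's theorem to the graph of $\log G$, a compact subset of $\mathbb R^{n+1}$. It gives $z_0,\dots,z_{n+1}\in\overline B_R$ and probability weights $t_j$ with
$$\sum_jt_jz_j=0,\qquad\sum_jt_j\log G(z_j)=\mathbb E\log G(Z).$$
Let $U$ be uniform on $B$ and let $\theta_0,\dots,\theta_{n+1}$ be uniform on $[0,1]$, all independent. Set
$$V=U+\sum_j\theta_jz_j,\qquad V_j=V-\theta_jz_j.$$
Each $V_j$ takes values in $2B$ and has density at most $1/|B|$. With $h=\log F$, Jensen's inequality therefore gives
$$\log G(z_j)\ge\log|B|+\mathbb E\big[h(V_j+z_j)-h(V_j)\big].$$
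If $h$ is $C^1$, integration in $\theta_j$ shows that the last expectation equals $z_j\cdot\mathbb E\nabla h(V)$. Consequently
$$\sum_jt_j\,\mathbb E\big[h(V_j+z_j)-h(V_j)\big]=0.$$
This identity extends to continuous $h$ by uniform approximation, and (9) follows. ∎

## 4. Proof of Theorem 1

The convergence $\Lambda_r\uparrow\Lambda$ is in Lemma 4. For large $l$, the set $l\Omega$ lies in $B_{Cl}$ and contains a lattice translate of $B_{cl}$. So we may take $\Omega=B_1$. If $\Lambda=s_0$, all three quantities equal $s_0$ by (4) and (5). Assume therefore that $\Lambda>s_0$.

For large finite $r$, use the notation of Section 2 with $\kappa=k^{r,p_r}$. By Lemma 4, all constants are independent of $r$. Put
$$\bar\kappa=\sum_i\kappa_i,\qquad\sigma^2=\int|z|^2\bar\kappa(z)\,dz.$$

For fixed $r$, Lemma 2(ii) gives $H(k^{r,p_r+\theta})=\Lambda_r+\theta\cdot b+o(|\theta|)$. Since $p_r$ is a minimizer, $b=0$. Together with (7) and Cauchy–Schwarz, this yields
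$$\mathcal G\xi=0,\qquad\|\chi\|_\infty\le C\sigma,\qquad\int|\zeta|^2q(\omega,d\omega')\le C\sigma^2.\tag{10}$$
Next, $w_{r/2}\le w_r^2$, so $k^{r/2,p_r}\le\kappa-\kappa|z|^2/r^2$. By Lemma 2(i),
$$\Lambda_r-\Lambda_{r/2}\ge c\,\sigma^2/r^2.\tag{11}$$
In particular $\sigma=o(r)$.

### 4.1 Upper bound

Let $r=Nl$, where $N$ is fixed below. Define the continuous periodic function
$$V(\omega)=\int_{|z|\le2l}\big(|\zeta|^2-4\epsilon|z|^2\big)\,q(\omega,d\omega').$$
For fixed $z$ and $i$, the mean of $z+\chi(x+z,i)-\chi(x,i)$ over $x\in Q$ is $z$, so its mean square is at least $|z|^2$. Since $\pi$ dominates a multiple of Lebesgue measure,
$$\pi(V)\ge(c-C\epsilon)\int_{|z|\le2l}|z|^2\bar\kappa\,dz.$$
Fix $\epsilon>0$ with $C\epsilon\le c$, and then $N\ge3$ with $\epsilon N^2\ge4N+13$.

Put $\psi=-\mathcal RV$, so that $\mathcal G\psi\le V$ and $\|\psi\|_\infty\le C\sigma^2$. For large $l$ we have $|\chi|\le l$ and $|\psi|\le l^2$. Define
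$$f=\epsilon r^2-|\xi|^2+\psi,\qquad\varphi=e^{p_r\cdot x}uf.$$
For $|x|\le3l$ we have $0<f\le2\epsilon r^2$. For $|x|\le l$,
$$\frac{(L_{P,B_l}-\Lambda_r)\varphi}{e^{p_r\cdot x}u}(\omega)=\int\Big(1_{\{|x'|\le l\}}\frac{f(\omega')}{w_r(z)}-f(\omega)\Big)q(\omega,d\omega').\tag{12}$$

If $|z|\le2l$, then $1/w_r(z)\le1+2|z|^2/r^2$. The integrand is then at most
$$f(\omega')-f(\omega)+4\epsilon|z|^2=-2\xi(\omega)\cdot\zeta+\psi(\omega')-\psi(\omega)-\big(|\zeta|^2-4\epsilon|z|^2\big).$$

If $2l<|z|\le r$, the integrand equals $-f(\omega)$. This is at most $-2\xi(\omega)\cdot\zeta+\psi(\omega')-\psi(\omega)$, because
$$|\xi(\omega)|^2+2|\xi(\omega)||\zeta|+|\psi(\omega')|\le4l^2+4l(r+2l)+l^2\le\epsilon r^2.$$

Thus (12) is at most $-2\xi\cdot\mathcal G\xi+\mathcal G\psi-V\le0$. Hence $\lambda(P,B_l)\le\Lambda_{Nl}$.

### 4.2 Lower bound

We prove that there are $N_0,C$ such that
$$\lambda(P,B_l)\ge\Lambda_r-C\sigma^2/l^2\qquad\text{for large }r\text{ and all }l\ge N_0r.\tag{13}$$
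Taking $l=Nr$ with $N$ large and using (11) then gives $\lambda(P,B_l)\ge\Lambda_{r/2}$, which completes the proof.

Suppose $\varphi\gg0$, $\gamma>0$ and $L_{P,B_l}\varphi\le(\Lambda_r-\gamma)\varphi$. We must show $\gamma\le C\sigma^2/l^2$. Put $f=e^{-p_r\cdot x}\varphi/u$ on $\overline B_l$, and $f=0$ outside. Since $w_r\le1$, we have $\mathcal Gf\le-\gamma f$ on $\overline B_l$. In particular $f\ge Tf\ge cSf$ there.

Define
$$F(y)=\frac1{m|Q|}\sum_j\int_{y+Q}f_j.$$
Since $S$ has finite range, iteration and Lemma 1 give, for large $l$,
$$f_i(x)\ge cF(y)\qquad\text{if }|x|\le3l/4\text{ and }x\in y+Q.\tag{14}$$

**Step 1: a long run of the process.** Let $r\le R\le l/12$ and $|y|\le l/2$. Start the process uniformly on $(y+Q)\times\{1,\dots,m\}$, and set
$$\tau=\min\big\{R^2/\sigma^2,\ \inf\{t:|X_t-X_0|\ge R\}\big\},\qquad Y=X_\tau-X_0.$$
Then $|Y|\le2R$. The starting point is uniform modulo the lattice, so the law of $(\tau,Y)$ does not depend on $y$.

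Up to time $\tau$ the process stays in $B_{3l/4}$, and $e^{\gamma t}f(\omega_t)$ is a supermartingale. Since $X_\tau\in y+Y+Q$, (14) gives
$$F(y)=\mathbb Ef(\omega_0)\ge c\,\mathbb E\big[e^{\gamma\tau}F(y+Y)\big].\tag{15}$$

By (10), $\mathcal M_t=\xi(\omega_t)-\xi(\omega_0)$ is a martingale with $\mathbb E|\mathcal M_\tau|^2\le C\sigma^2\mathbb E\tau$. On $\{\tau<R^2/\sigma^2\}$ we have $|\mathcal M_\tau|\ge R-2\|\chi\|_\infty\ge R/2$. Markov's inequality, applied to this event and to its complement, gives $1\le C\sigma^2R^{-2}\,\mathbb E\tau$. Thus
$$\mathbb E\tau\ge cR^2/\sigma^2.\tag{16}$$

**Step 2: exact centring at bounded cost.** The set
$$\mathcal Z=\Big\{\int z\,g(z)\bar\kappa(z)\,dz:\ 0\le g\le1\Big\}$$
is compact and convex, with support function $h(\theta)=\int(\theta\cdot z)_+\bar\kappa\,dz$.

The identity $b=0$ says that $\int z\,\eta(z)\,dz=0$, where
$$\eta(z)=\int\kappa_i(z)\frac{u_i(x+z)}{u_i(x)}\,d\pi(x,i),\qquad c\bar\kappa\le\eta\le C\bar\kappa.$$
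Therefore $\int|\theta\cdot z|\bar\kappa\,dz\le Ch(\theta)$. Optional stopping gives $\mathbb EY=\mathbb E\chi(\omega_0)-\mathbb E\chi(\omega_\tau)$. By (7), for every $\theta\in\mathbb R^n$,
$$|\theta\cdot\mathbb EY|\le2\|\mathcal R(\theta\cdot v)\|_\infty\le C\int|\theta\cdot z|\bar\kappa\,dz\le C_1h(\theta).$$
Hence $-\mathbb EY\in C_1\mathcal Z$. Write $-\mathbb EY=C_1\int z\,g\bar\kappa\,dz$ with $0\le g\le1$.

Fix an integer $J\ge C_1M$. Let $Z_1,\dots,Z_J$ be independent of each other and of the process. Give each the density $(C_1/J)g\bar\kappa$, with the remaining mass at $0$. Then $Z=Y+Z_1+\dots+Z_J$ satisfies
$$\mathbb EZ=0,\qquad|Z|\le R':=(J+2)R.$$
Since $J$ does not depend on $R$, we can now set $N_0=4(n+2)(J+2)$ and $R=l/N_0$. Then $r\le R\le R'\le l/12$ and $2(n+2)R'=l/2$.

Suppose $|y'|+r+\operatorname{diam}Q\le3l/4$ and $x\in y'+Q$. From $f\ge Tf$ and (14),
$$f_i(x)\ge c\int\kappa_i(z)f_i(x+z)\,dz\ge c'\int\kappa_i(z)F(y'+z)\,dz.$$
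Averaging over $x$ and $i$ gives $\int\bar\kappa(z)F(y'+z)\,dz\le CF(y')$, and so $\mathbb EF(y'+Z_1)\le(1+C)F(y')$. Using this $J$ times together with (15), we obtain
$$\mathbb E\big[e^{\gamma\tau}F(y+Z)\big]\le C_2F(y)\qquad\text{for }|y|\le2(n+2)R'.$$

**Step 3: conclusion.** Apply Lemma 5 with radius $R'$ and $W=\gamma\tau-\log C_2$. It gives $\gamma\,\mathbb E\tau\le\log C_2+n\log2$. By (16), $\gamma\le C\sigma^2/l^2$. This proves (13) and Theorem 1. ∎

## 5. Proof of Theorem 2

The bound $\lambda_\infty(A)\le\Lambda$ follows from (5). Condition (2) is equivalent to
$$\inf_{y\in\mathbb R^n}\int_{B_R(y)}|P-A|=0\qquad\text{for every }R.\tag{17}$$
Indeed, (17) clearly implies (2). For the converse, a large cube $H_j$ contains at least $c_R|H_j|$ disjoint balls of radius $R$.

**Sufficiency.** Fix a large $R$ and $\mu>\lambda_\infty(A)$. By (17), there are lattice points $y_j$ such that $A^j=A(\cdot+y_j)\to P$ almost everywhere in $B_R$. Restricting and translating supersolutions on large balls gives $\varphi^j\gg0$ with
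$$L_{A^j,B_R}\varphi^j\le\mu\varphi^j,\qquad\min\varphi^j=1.$$
After passing to a subsequence, the minimum is attained in a fixed component $i$, at points converging to some $\bar x$. The inequality at those points bounds the integrals of $\varphi_i^j$ over $B_R\cap B_{\rho/2}(\bar x)$.

Let $\varphi=\liminf_j\varphi^j$, with values in $[1,\infty]^m$. By Fatou's lemma, $\varphi_i$ is finite on a set of positive measure. Choose $a$ with $A+aI\ge0$ entrywise and $\mu+a>0$. Fatou's lemma also gives, with the convention $0\cdot\infty=0$,
$$(L_{P,B_R}+a)\varphi\le(\mu+a)\varphi\quad\text{a.e.}$$

Let $\psi\gg0$ satisfy $L_{P,B_R}\psi\ge\mu'\psi$. Let $t\in(0,\infty)$ be the essential infimum of $\varphi/\psi$ over all points and components. Then $(\mu+a)\varphi\ge t(\mu'+a)\psi$ almost everywhere, so $\mu\ge\mu'$. By (1), $\mu\ge\lambda(P,B_R)$. Letting $R\to\infty$ and using Theorem 1 gives $\mu\ge\Lambda$. This argument did not use $\Lambda>s_0$.

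**Necessity.** Suppose $\Lambda>s_0$ and (17) fails. Use the notation of Section 2 for $\kappa^*$, which is regular by Lemma 3. Put $W_{ij}=(P_{ij}-A_{ij})u_j/u_i\ge0$.

Take $a$ in (6) so large that $\widetilde T=T-W/a$ is a positive operator on $C_b(\mathbb R^n)^m$. This is possible because $A$ is bounded and cooperative. Set
$$V=W1/a=1-\widetilde T1\in[0,1].$$
By Lemma 1 and the failure of (17), $T^NV\ge\eta$ everywhere, for some $N$ and $\eta\in(0,1)$. The identity
$$T^N=\widetilde T^N+\sum_{j<N}\widetilde T^j\,(W/a)\,T^{N-1-j}$$
and the bounds $T^{N-1-j}V\le1$ give
$$\eta\le T^NV\le\sum_{j=0}^N\widetilde T^jV=1-\widetilde T^{N+1}1.$$

Let $\vartheta=(1-\eta)^{1/(N+1)}$ and $f=\sum_{j=0}^N\vartheta^{-j}\widetilde T^j1\ge1$. Then $\widetilde Tf\le\vartheta f$, that is, $(\mathcal G-W)f\le-a(1-\vartheta)f$. The test function $e^{p_*\cdot x}uf$ shows that $\lambda(A,B_l)\le\Lambda-a(1-\vartheta)$ for every $l$. ∎

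## 6. Proof of Theorem 3

We use the notation of Section 2 for $\kappa^*$. Let $f$ be continuous on $l\overline\Omega$ and extended by zero. Conjugation by $e^{p_*\cdot x}u$ and the comparison principle give two facts:

- $\mathcal E(l)$ is the supremum of those $\gamma$ for which some $f\gg0$ satisfies $\mathcal Gf\le-\gamma f$ on $l\overline\Omega$.
- If a nonzero $f\ge0$ satisfies $\mathcal Gf\ge-\gamma f$ on $l\overline\Omega$, then $\mathcal E(l)\le\gamma$.

In (c) and (d), $k_1e^{p\cdot z}$ is integrable only for $p=0$, so $\kappa^*=k$. When $b\ne0$, write $\hat b=b/|b|$.

### Part (a)

By evenness, $\int k_i^{r,p}=\int k_iw_r\cosh(p\cdot z)\,dz\ge\int k_iw_r$. Hence $\Lambda_r=H(w_rk)$. Lemma 2(i) gives $\Lambda-\Lambda_r\asymp\|(1-w_r)k\|_1$, and $1-w_r=\min\{1,|z|^2/r^2\}$. This norm changes by a bounded factor when $r$ is multiplied by a constant. Theorem 1 gives the claim.

### Part (b)

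If a second moment is infinite, Lemma 2(i) gives
$$r^2(\Lambda-\Lambda_r)\ge c\sum_i\int\kappa_i^*\min\{r^2,|z|^2\}\,dz\to\infty.$$
If the second moments are finite and $b\ne0$, then $r(k^{r,p_*-\hat b/r}-\kappa^*)\to-(\hat b\cdot z)\kappa^*$ in $L^1$ by dominated convergence. Lemma 2(ii) then gives $\Lambda-\Lambda_r\ge c/r$. In both cases $l^2\mathcal E(l)\to\infty$ by Theorem 1.

Now assume finite second moments and $b=0$. We use the standard perturbed test function method. Define
$$\Gamma(\omega)=\frac12\int\zeta\zeta^{\mathsf T}q(\omega,d\omega'),\qquad\Sigma=\pi(\Gamma).\tag{18}$$
If $\theta^{\mathsf T}\Sigma\theta=0$, then $\theta\cdot\xi(\cdot,i)$ is unchanged by jumps shorter than $\rho$, so it is constant. Since $\chi$ is bounded, $\theta=0$. Thus $\Sigma$ is positive definite. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Sigma:\nabla^2$ in $\Omega$.

For $\Phi\in C_b^3(\mathbb R^n)$, put $f_l=\Phi(\xi/l)+l^{-2}\,\mathcal R\Gamma:\nabla^2\Phi(\xi/l)$. Taylor's formula, $\mathcal G\xi=0$ and (7) give, uniformly in $\omega$,
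$$f_l=\Phi(x/l)+o(1),\qquad l^2\mathcal Gf_l=\Sigma:\nabla^2\Phi(x/l)+o(1).\tag{19}$$
Indeed, the Taylor remainders are bounded by $C\int(1+|\zeta|^2)\min\{1,|\zeta|/l\}\,q(\omega,d\omega')$. This tends to zero uniformly because $|\zeta|\le|z|+C$.

For the lower bound on $\mathcal E$, dilate $\Omega$ by a factor $1+\epsilon$ about an interior point. Choose $\Phi$ with $\inf\Phi>0$ that agrees near $\overline\Omega$ with the principal eigenfunction of the dilated domain. For large $l$ we have $f_l>0$, so replacing $f_l$ by zero outside $l\overline\Omega$ only decreases $\mathcal Gf_l$ inside. Hence $\liminf l^2\mathcal E(l)\ge(1+\epsilon)^{-2}\lambda_1$.

For the upper bound, let $(\lambda',\psi)$ be the principal eigenpair of a smooth domain $\Omega'\Subset\Omega$. For $0<\epsilon<1$, put $\Psi=\psi^{1+\epsilon}$ and $\mu=(1+2\epsilon)\lambda'$. By Hopf's lemma, in $\Omega'$,
$$\Sigma:\nabla^2\Psi+\mu\Psi=\epsilon\lambda'\psi^{1+\epsilon}+\epsilon(1+\epsilon)\psi^{\epsilon-1}\nabla\psi\cdot\Sigma\nabla\psi\ge c>0.$$
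For small $\delta>0$, choose $\Phi\in C_b^3$ equal to $\Psi-\delta$ on $\{\Psi>\delta/2\}$ and at most $-\delta/2$ elsewhere.

By (19), for large $l$ the function $(f_l)_+$ is nonzero and supported in $l\Omega$. Where $f_l>0$, we have $\mathcal G(f_l)_+\ge\mathcal Gf_l\ge-\mu l^{-2}f_l$. Elsewhere $\mathcal G(f_l)_+\ge0$. Hence $\limsup l^2\mathcal E(l)\le\mu$. Let $\epsilon\to0$ and $\Omega'\uparrow\Omega$.

### Part (c)

**Lower bound on $\mathcal E$.** Fix $\ell'>\ell$ and $0<\nu<(\alpha-1)/\ell'$. Use orthogonal coordinates $(x_1,x^\perp)$ with $x_1=x\cdot\hat b$. Each fibre of $\overline\Omega$ in the direction $\hat b$ lies in an open $x_1$-interval of length $\ell'$. By compactness, nearby fibres lie in the same interval. A partition of unity therefore gives a smooth function $g=x_1-\eta(x^\perp)$, with bounded derivatives, such that $0<g<\ell'$ on $\overline\Omega$. Note that $b\cdot\nabla g=|b|$.

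Put $t=\nu(\log l)/l$, and let $f=l^{-\nu g(\xi/l)}$ on $l\overline\Omega$, extended by zero. For a jump from $\omega$ to $\omega'$, put
$$h=-tl\,\big[g(\xi(\omega')/l)-g(\xi(\omega)/l)\big].$$
On $l\overline\Omega$,
$$\frac{\mathcal Gf}{f}=\int h\,q(\omega,d\omega')+\int\big(1_{\{x'\in l\overline\Omega\}}e^h-1-h\big)\,q(\omega,d\omega').$$
We have $|h|\le Ct(1+|z|)$ and $|h+t\nabla g(\xi/l)\cdot\zeta|\le Ct\min\{|\zeta|,|\zeta|^2/l\}$. Since $\mathcal G\xi=b$ and the first moments are finite, the first integral is $-t|b|+o(t)$, uniformly in $\omega$.

In the second integral, jumps with $|z|\le1/t$ contribute at most $Ct^2\int_{|z|\le1/t}(1+|z|)^2q=o(t)$. Also $\int_{|z|>1/t}|h|\,q=o(t)$. It remains to bound the term containing $e^h$ for $|z|>1/t$.

Fix $\epsilon>0$ so small that $e^h\le l^{(\alpha-1)/2}$ for $1/t<|z|\le\epsilon l$. These jumps contribute at most $Cl^{(\alpha-1)/2}t^\alpha=o(t)$. For $|z|>\epsilon l$ and $x'\in l\overline\Omega$ we have $e^h\le Cl^{\nu\ell'}$, so those jumps contribute at most $Cl^{\nu\ell'-\alpha}=o(t)$.

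Therefore $\mathcal E(l)\ge(\nu|b|+o(1))(\log l)/l$. Let $\ell'\downarrow\ell$ and $\nu\uparrow(\alpha-1)/\ell$.

**Upper bound on $\mathcal E$.** Fix $0<t_1<t_2<\ell/|b|$. By convexity, $\Omega$ contains a segment $x_0+[0,t_2]b$. Choose $\eta\in(0,t_1|b|/4]$ so that the closed $2\eta$-neighbourhood of this segment lies in $\Omega$. Put $U=\overline B_{\eta l}(lx_0)$.

Suppose $f\gg0$ and $\mathcal Gf\le-\gamma f$ on $l\overline\Omega$, with $\gamma>0$. Start the process at a minimum point $\omega_0$ of $f$ on $U\times\{1,\dots,m\}$, and let
$$\tau=\inf\{t:|X_t-X_0-tb|>\eta l\}.$$
Before time $\min\{\tau,t_2l\}$, the process is in $l\Omega$. Optional stopping of $e^{\gamma t}f(\omega_t)$, followed by division by $f(\omega_0)$, gives
$$1\ge e^{\gamma t_1l}\;\mathbb P(t_1l\le\tau\le t_2l,\ X_\tau\in U).\tag{20}$$

Let $1<\alpha'<\min\{\alpha,2\}$ and $\mathcal M_t=\xi(\omega_t)-\xi(\omega_0)-tb$. The Burkholder–Davis–Gundy inequality gives
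$$\mathbb E\sup_{t\le t_2l}|\mathcal M_t|^{\alpha'}\le C\,\mathbb E\sum_{t\le t_2l}|\mathcal M_t-\mathcal M_{t-}|^{\alpha'}\le Cl.$$
So $\mathbb P(\tau\le t_2l)\to0$, uniformly in $\omega_0$. Since $e^{\mathcal G}=e^{-a}\sum_ja^jT^j/j!$, Lemma 1 also gives $\mathbb P(I_t=1)\ge c$ for all $t\ge1$.

For $t\in[t_1l,t_2l]$, the set $U$ is at distance at least $2\eta l$ from $X_0+tb$. So if $t\le\tau$, a jump into $U$ at time $t$ forces $\tau=t$, and its length lies between $\eta l$ and $Cl$. In component $1$, such jumps have total rate at least $cl^{-\alpha}$. By the compensation formula, the probability in (20) is at least
$$cl^{-\alpha}\int_{t_1l}^{t_2l}\mathbb P(\tau>t,\ I_t=1)\,dt\ge c'l^{1-\alpha}.$$
Hence $\gamma t_1l\le(\alpha-1)\log l+C$, and the same bound holds with $\mathcal E(l)$ in place of $\gamma$. Let $t_1\uparrow\ell/|b|$.

### Part (d)

The masses of $k^{r,p_r}$ are bounded. If $p_r\ne0$, integrating $k_1^{r,p_r}$ over the unit ball centred at $rp_r/(2|p_r|)$ gives $|p_r|\le Cr^{\beta-1}$. Since
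$$(k-k^{r,p_r})_+\le\big(|z|^2/r^2+|p_r||z|\big)k,$$
Lemma 2(i) gives $\Lambda-\Lambda_r\le Cr^{\beta-1}$.

Conversely, let $t=\frac12r^{\beta-1}$. Then $t|z|\le\frac12|z|^\beta$ for $|z|\le r$. Dominated convergence gives $(k^{r,-t\hat b}-k)/t\to-(\hat b\cdot z)k$ in $L^1$. By Lemma 2(ii), $\Lambda_r\le\Lambda-t|b|+o(t)$.

Thus $\Lambda-\Lambda_r\asymp r^{\beta-1}$, and Theorem 1 completes the proof. ∎
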